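\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\RT}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\begin{center}
{\large\bf A Sturm Bound for $n$th Roots, and the Exact Roots\\ of Extremal Theta Series}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
Heninger, Rains and Sloane showed that whether $f\in 1+q\ZZ[[q]]$ has an $n$th root with integer coefficients depends only on $f$ mod $n\prod_{p|n}p$. We show that if $f$ is a modular form of weight $k$ and level $N$, for instance the theta series of any even lattice, then only finitely many coefficients matter. Let $B$ be the Sturm bound. Apart from a condition on the weight and character, it is enough to inspect $f^{1/n}$, at each prime $p\mid n$, up to degree $pB$ if $p\nmid N$ and up to degree $pB+O_N(\log k)$ if $p\mid N$ (we take $4\mid N$ when $n$ is even). The term $pB$ is attained at every level, and the extra term cannot be omitted. We then find the largest $n$ for which the theta series of an extremal even $\ell$-modular lattice is an $n$th power, for $\ell=1,2,3,5,7,11,23$ and in every dimension. We also prove the conjecture of the same authors on extended BCH codes, and show that their exponent is exact.

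\section{Introduction}

The cube root of the theta series of the Leech lattice has integer coefficients. For the Niemeier lattice $A_1^{24}$ the cube root starts equally well, but then fails:
$$
1+16\,q+64880\,q^2+\tfrac{10552640}{3}\,q^3+\cdots\,.
$$
How far must such a root be expanded before one can be sure that no denominator will ever appear?

Following Heninger, Rains and Sloane \cite{HRS}, put $\RT:=1+q\ZZ[[q]]$, $\cP_n:=\{g^n\mid g\in\RT\}$ and $\mu_n:=n\prod_{p|n}p$. Their Theorem~1 says that membership of $f$ in $\cP_n$ depends only on $f$ mod $\mu_n$. From it they obtained values of $n$ for which the theta series of extremal even unimodular, $2$-modular and $3$-modular lattices lie in $\cP_n$ (their Theorems 7--10), leaving open what the largest values are. Pomerat and Straub \cite{PS} sharpened the general criterion: $f=\sum a_mq^m$ is in $\cP_{p^r}$ if and only if $f\equiv(\sum a_{mp^r}q^m)^{p^r}$ mod $p^{r+1}$, or, in the manner of Dieudonn\'e and Dwork, if and only if $f(q)^p\equiv f(q^p)$ mod $p^{r+1}$. All these criteria involve infinitely many coefficients.

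In Section \ref{SecTest} we give a finite test for modular forms (Theorem \ref{ThMain}). Its length is optimal at primes not dividing the level and asymptotically optimal at the others. (Applying Sturm's theorem to Dwork's congruence would mean working in weight $pk$ and level $Np$, and would lose a factor of $p$.) The test includes the necessary condition $n\mid 2k$, predicted for theta series in \cite[Conjecture 1]{HRS}. That condition follows quickly from a congruence of Katz, and the work lies in the sufficiency.

Section \ref{SecTheta} treats theta series, and determines all the integral roots in the extremal case (Theorem \ref{ThExt}). Congruences mod $p$ for extremal forms were studied earlier in \cite{BKST} and \cite[\S5.3]{BN}. It turns out that every root comes from a congruence $\Theta\equiv1$ mod $\mu_n$, apart from one infinite family of fifth roots at level $3$. Section \ref{SecCodes} settles \cite[Conjecture 2]{HRS} on BCH codes.

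\paragraph{Notation:}
$p$ is a prime, $Q=p^r$, and $\Zp$ is the ring of $p$-integral rationals. For a Laurent series $F$ over $\Zp$, $\ord F$ is the order of $F$ {\em reduced mod $p$}, $\CT(F)$ is the constant term, and $DF:=q\,dF/dq$. We put $q=e^{2\pi iz}$ and $\vartheta:=\sum_{m\in\ZZ}q^{m^2}$, and $E_k$ is the Eisenstein series of level $1$ with constant term $1$. The following facts from \cite{HRS}, \cite{PS} will be used freely. The set $\cP_n$ is the intersection of the $\cP_Q$ with $Q\mid n$. The class of $h^Q$ mod $pQ$ depends only on $h$ mod $p$. Finally, $f^{1/Q}$ is $p$-integral if and only if $f$ is congruent mod $pQ$ to a $Q$th power. The largest $n$ such that $f\in\cP_n$ is denoted by $\nu(f)$.

\section{A finite test for a modular form to be an $n$th power}\label{SecTest}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ put $j:=cz+d$ and, if $4\mid N$, $J_\vartheta:=\vartheta(\gamma z)/\vartheta(z)$. Let $\cJ_N$ be the group of automorphy factors of the form $\chi(d)j^k$ with $k\in\ZZ$ or, if $4\mid N$, $\chi(d)J_\vartheta^{2k}$ with $k\in\frac12\ZZ$. Here $\chi$ is a real character mod $N$, the factor must equal $1$ at $\gamma=-I$, and $k$ is its weight. Let $M(J)$ be the set of holomorphic modular forms with factor $J$ and coefficients in $\Zp$, and put $\iota:=[\SL_2(\ZZ):\Gamma_0(N)]$. We need three known results.

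\begin{itemize}
\item[(S)] If $F\in M(J)$ has weight $k$ and $F\not\equiv0$ mod $p$, then $\ord F\le k\iota/12$. (This is Sturm's theorem \cite{Sturm}, applied to $F^4$.)
\item[(I)] The complex spaces of modular forms and of cusp forms with factor $J\in\cJ_N$ have bases with integer coefficients (\cite{Shimura}, \cite{SS}).
\item[(K)] Let $F_1,F_2$ be $p$-integral forms of integral weights $k_1,k_2$, with real characters $\chi_1,\chi_2$, and of any level $N$. If $F_1\equiv F_2$ mod $p^m$ and $F_1\not\equiv0$ mod $p$, then $\chi_1(a)a^{k_1}\equiv\chi_2(a)a^{k_2}$ mod $p^m$ for all $a$ prime to $Np$. (The two sides are the eigenvalues of a diamond operator on Katz's $p$-adic modular functions, which satisfy the $q$-expansion principle: \cite[Chap.~V]{Katz76}, \cite[Chap.~I]{Gouvea}.)
\end{itemize}

\begin{theorem}\label{ThMain}
Let $f\in\RT$ be a holomorphic modular form of weight $k>0$ with factor $J\in\cJ_N$, and let $n\ge2$. If $n$ is even, take $N$ to be a multiple of $4$. Then $f\in\cP_n$ if and only if
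\begin{itemize}
\item[\rm(a)] $n\mid2k$, and $J=J_\vartheta^{2k}$ if $n$ is even; and
\item[\rm(b)] for each prime power $p^r>1$ exactly dividing $n$, the coefficients of $f^{1/n}$ are $p$-integral up to and including degree
$$
p\cdot\frac{(k+\varepsilon)\,\iota}{12}\,,\qquad\mbox{where}\quad
\varepsilon:=\begin{cases}0&\mbox{if }p\nmid N,\\ 4r&\mbox{if }p\mid N.\end{cases}
$$
\end{itemize}
\end{theorem}

Condition (a) just says that $J$ is an $n$th power in $\cJ_N$. It implies that $\varepsilon\le4\log_2(2k)$.

The proof rests on two lemmas. The first locates the earliest denominator.

\begin{lem}\label{LemFirst}
Suppose $f=g^{Q/p}$ with $g\in\RT$, but $f\notin\cP_Q$. Let $\delta$ be the degree of the first non-integral coefficient of $f^{1/Q}$.
\begin{itemize}
\item[\rm(i)] If $Dg\not\equiv0$ mod $p$, then $\delta\le\ord Dg$.
\item[\rm(ii)] Otherwise $g\equiv h^p$ mod $p$ for some $h\in\RT$, and $f=h^Q(1+Qu)$ with $u\in q\ZZ[[q]]$. The class of $u$ mod $p$ is nonzero and is the same for every lift of $h$ mod $p$, and $\delta=p\ord u$.
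\end{itemize}
\end{lem}

\paragraph{Proof.}
If $g^{1/p}$ is integral up to degree $m$, then up to that degree $g$ mod $p$ is a series in $q^p$. This gives (i). In (ii) we have $f\equiv h^Q$ mod $Q$, the class of $h^Q$ mod $pQ$ is determined, and $f\not\equiv h^Q$ mod $pQ$. Let $m:=\ord u$, and let $u_0$ be $u$ with the terms of degree less than $m$ deleted. Then $(1+Qu)/(1+Qu_0)\equiv1$ mod $pQ$, so this quotient is in $\cP_Q$, while
$$
(1+Qu_0)^{1/Q}=\sum_{i\ge0}\frac{u_0^i}{i!}\prod_{b=0}^{i-1}(1-bQ)\,.
$$
The first denominator divisible by $p$ comes from $i=p$, in degree $pm$.~~~$\bsq$

\medskip
The second lemma lifts roots mod $p$ to characteristic $0$ when $p$ divides the level. It combines the duality between modular forms and principal parts (cf.\ Borcherds \cite{Borcherds}) with Serre's observation \cite{Serre} that the operator $U_p$ lowers weights mod $p$. For $p\mid N$ let
$$
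e:=\frac{pE_2(pz)-E_2(z)}{p-1}=1+\frac{24}{p-1}\sum_{m\ge1}\Big(\sum_{b|m,\ p\nmid b}b\Big)q^m\ \in M(j^2)\,.
$$
The coefficients of $q^m$ and $q^{pm}$ in $e$ are equal. We will also use the eta product
$$
\Omega_N:=\prod_{m|N}\eta(Nz/m)^{24\,\mbox{\scriptsize\rm M\"ob}(m)N/m}\,,
$$
where M\"ob is the M\"obius function. It has level $N$ and weight $12\varphi(N)$, it vanishes only at the cusp $\infty$, and it lies in $q^{\varphi(N)\iota}\RT$ (by \cite[Theorems 1.64, 1.65]{Ono}). So it attains the bound in (S).

\begin{lem}\label{LemLift}
Let $p\mid N$, and let $J\in\cJ_N$ have weight $\kappa\ge0$. If $h\in\Zp[[q]]$ and $h^Q\equiv F$ mod $p$ for some $F\in M(J^Q)$, then $eh$ is congruent mod $p$ to an element of $M(j^2J)$.
\end{lem}

\paragraph{Proof.}
Let $S$ consist of the forms with factor $J^{-1}$ which are holomorphic in the upper half-plane, vanish at all cusps other than $\infty$, and have an expansion in $\Zp((q))$. For $G\in S$ the differential $eFG^Q\,dq/q$ on $X_0(N)$ has no pole except at $\infty$, so its residue there is $0$. Since $FG^Q\equiv(hG)(q^Q)$ mod $p$, the property of $e$ just noted gives
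\begin{equation}\label{EqOrth}
\CT(ehG)\equiv\CT(eFG^Q)=0\pmod p\,.
\end{equation}

Fix $m>(\kappa+2)\iota/12$. The constant term of the product is a perfect pairing between
$$
V:=\Zp[[q]]/q^m\Zp[[q]]\quad\mbox{and}\quad V^*:=q^{1-m}\Zp[[q]]/q\Zp[[q]]\,.
$$
Let $A\subseteq V$ be the image of $M(j^2J)$, and let $A^*\subseteq V^*$ be the image of $S\cap q^{1-m}\Zp[[q]]$. On $X_0(N)$ over $\CC$, the Serre dual of the sheaf of modular forms with factor $j^2J$ is the sheaf of cusp forms with factor $J^{-1}$. By Serre duality, $A\otimes\CC$ is therefore the annihilator of $A^*\otimes\CC$. Here we have used (I), which applies to $S$ after multiplication by a power of $\Omega_N$.

Now $M(j^2J)\otimes\FF_p$ injects into $V\otimes\FF_p$, by (S). Also, if $G\in S$ is nonzero mod $p$, then (S) applied to $G\Omega_N^a$, with $a$ large, gives $\ord G\le-\kappa\iota/12\le0$. Thus neither $A$ nor $A^*$ loses rank on reduction mod $p$, and the reduction of $A$ is the whole annihilator of the reduction of $A^*$. By \eqref{EqOrth}, $eh$ agrees mod $(p,q^m)$ with an element of $M(j^2J)$. By (S), this element mod $p$ does not depend on $m$.~~~$\bsq$

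\paragraph{Proof of Theorem \ref{ThMain}.}
Suppose $f\in\cP_n$. Then (b) is clear. For (a), let $Q\mid n$, and recall that $F\in\cP_Q$ implies $F(q)^p\equiv F(q^p)$ mod $pQ$. If $p$ is odd, take $F=f^4$. Then (K) gives $a^{4k(p-1)}\equiv1$ mod $pQ$, and choosing $a\equiv1+p$ mod $p^2$ shows that $Q\mid2k$. If $p=2$, take $F=f^2\in\cP_{2Q}$ and $a\equiv5$ mod $8$. Then $a^{2k}\equiv1$ mod $4Q$, and again $Q\mid2k$. In this case $k$ is an integer. Writing $J=\chi J_\vartheta^{2k}$ and applying (K) to $f(q)^2\equiv f(q^2)$ mod $4$, we find that $\chi\equiv1$ mod $4$, so $\chi$ is trivial.

Conversely, suppose that (a) holds but $f\notin\cP_n$. Choose $Q=p^r$ dividing $n$ with $f\in\cP_{Q/p}$ and $f\notin\cP_Q$, and take $g,h,u,\delta$ from Lemma \ref{LemFirst}. We will show that $\delta\le p(k+\varepsilon)\iota/12$, with $\varepsilon$ computed from this $r$. Since $f^{1/Q}$ is a power of $f^{1/n}$, it will follow that (b) fails.

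\medskip\noindent{\em Case 1: $Dg\not\equiv0$ mod $p$.}
Let $\Phi:=\vartheta$ if $4\mid N$ and $\Phi:=E_4$ otherwise, and let $w$ be the weight of $\Phi$. Then $k/w\in Q\Zp$. The bracket $\Phi\,Df-(k/w)f\,D\Phi$ is a modular form of weight $k+w+2$. Divided by $Q/p$, it is congruent to $\Phi f\,Dg/g$ mod $p$. So $\delta\le\ord Dg\le(k+w+2)\iota/12$. If $p\mid N$ then $k+w+2\le p(k+4)$. If $p\nmid N$ then $p$ is odd and divides $2k$, so $k\ge3/2$, and $k\ge3$ when $w=4$. Hence $k+w+2\le pk$.

\medskip
In the other two cases Lemma \ref{LemFirst}(ii) applies, and we must prove that $\ord u\le(k+\varepsilon)\iota/12$.

\medskip\noindent{\em Case 2: $Dg\equiv0$ mod $p$ and $p\nmid N$.}
Here $p$ is odd. Let $X$ be the modular curve $X(4N)$ over the unramified ring $\ZZ_p[\zeta_{4N}]$. It is smooth and proper, with geometrically connected special fibre $\bar X$. The cusps are disjoint sections, $q^{1/4N}$ is a formal parameter along $\infty$, and $\Gamma:=\Gamma_0(N)/\pm\Gamma(4N)$ acts on $X$ (\cite[Chap.~10]{KM}). Let $\cO$ be the local ring of $X$ at the generic point of $\bar X$. An element of $\cO$ is divisible by $p^a$ exactly when its expansion at $\infty$ is.

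If a unit $\psi\in\cO$ can be written as $\beta^Q(1+Qv)$ with $\beta,v\in\cO$, let $U(\psi)$ be the function $v$ mod $p$ on $\bar X$. This is well defined, since $\psi$ determines $\beta$ mod $p$. The map $U$ turns products into sums, kills $Q$th powers and commutes with $\Gamma$.

Consider the unit $\phi:=f/\vartheta^{2k}$, whose expansion is $(h/\vartheta^{2k/Q})^Q(1+Qu)$. A function on $\bar X$ whose expansion is a $p$th power has zero differential, and so is a $p$th power. Hence $\phi\equiv\beta^Q$ mod $p$ for some $\beta\in\cO$. Comparing expansions, we see that $U(\phi)$ is defined and has expansion $u$ mod $p$. Moreover $8U(\phi)=U(f^8/E_4^{2k})$, because $(E_4/\vartheta^8)^{2k}$ is a $Q$th power. So $U(\phi)$ is $\Gamma$-invariant.

Let $Z$ be the divisor of $\vartheta$ on $X$. It is a sum of cusps, of degree $\iota|\Gamma|/24$, and $\phi$ is a section of $\cO_X(2kZ)$. Take any closed point $P$ of $\bar X$ and a local equation $\tau$ for $Z$ at $P$. The reduction of $\tau^{2k/Q}\beta$ is regular at $P$, since its $Q$th power is. Lift it to $\lambda\in\cO_{X,P}$. Then $\tau^{2k}\phi-\lambda^Q$ is divisible by $Q$ in $\cO$, and hence in $\cO_{X,P}$, where $p$ is a prime element. The quotient reduces to $\tau^{2k}\phi\,U(\phi)$. Thus $\phi$ and $\phi\,U(\phi)$ are both sections of $\cO_{\bar X}(2kZ)$, and $U(\phi)$ has at most $k\iota|\Gamma|/12$ zeros. But it has a zero of order $4N\ord u$ at each of the $|\Gamma|/4N$ cusps in the orbit of $\infty$. Therefore $\ord u\le k\iota/12$.

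\medskip\noindent{\em Case 3: $Dg\equiv0$ mod $p$ and $p\mid N$.}
For $I\in\cJ_N$ of weight $\ge0$, let $L(I)$ be the set of $y\in\Zp[[q]]$ such that $ey\in M(j^2I)$ and $y^Q$ is congruent mod $p$ to an element of $M(I^Q)$. This is a $\Zp$-module containing $M(I)$. If $y\in L(I)$ and $y'\in L(I')$, Lemma \ref{LemLift} gives $y''\in L(II')$ with $y''\equiv yy'$ mod $p$, and then $e^2(yy'-y'')/p\in M(j^4II')$. So
\begin{equation}\label{EqCarry}
L(I)\,L(I')\subseteq L(II')+pe^{-2}L(j^4II')\,.
\end{equation}
By (a), $J=J_0^Q$ for some $J_0\in\cJ_N$. By Lemma \ref{LemLift} we may change $h$ by a multiple of $p$ so that $h\in L(J_0)$. This does not affect $u$ mod $p$. Repeated use of \eqref{EqCarry} now gives
$$
h^Q\in\sum_{i\ge0}p^ie^{-2i}L(j^{4i}J)\,.
$$
Collecting $f$ together with the terms having $i<r$, we obtain
$$
Qe^{2r}h^Qu=e^{2r}(f-h^Q)\equiv F+Qy\pmod{pQ}\,,
$$
with $F\in M(j^{4r}J)$ and $y\in L(j^{4r}J)$. Then $Q$ divides $F$, and $e^{2r}h^Qu$ is congruent mod $p$ to $F/Q+y\in L(j^{4r}J)$. Its $Q$th power is therefore congruent to a modular form of weight $Q(k+4r)$, and (S) gives $\ord u\le(k+4r)\iota/12$.~~~$\bsq$

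\medskip
The main term in (b) cannot be lowered, and $\varepsilon$ cannot be dropped:

\begin{theorem}\label{ThSharp}
{\rm(i)} For every $N$, every $n$ and every prime $p\mid n$, there are forms $f$ of level $N$ and arbitrarily large weight $k$ which satisfy {\rm(a)}, and for which the first non-integral coefficient of $f^{1/n}$ has degree exactly $pk\iota/12$.

{\rm(ii)} There is a form $f$ of level $36$ and weight $2$, satisfying {\rm(a)} with $n=p=2$, for which this degree is $26$, although $pk\iota/12=24$.
\end{theorem}

\paragraph{Proof.}
(i) Let $k$ be a multiple of $4n$ and of $12\varphi(N)$, and take
$$
f:=E_4^{k/4}+\frac{\mu_n}{p}\,\Omega_N^{\,k/(12\varphi(N))}\,.
$$
Then $f^{1/n}$ is integral at all primes other than $p$. At $p$, Lemma \ref{LemFirst}(ii) applies with $\ord u=k\iota/12$.

(ii) Write $\eta_m:=\eta(mz)$, and let
$$
x:=\frac{\eta_{12}\,\eta_{18}^3}{\eta_6\,\eta_{36}^3}=q^{-2}+q^4+\cdots,\qquad
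1+y:=\frac{\eta_{12}^4\,\eta_{18}^2}{\eta_6^2\,\eta_{36}^4}=q^{-3}+2q^3+\cdots,
$$
and $G:=\eta_6\,\eta_{36}^6\,\eta_{12}^{-2}\,\eta_{18}^{-3}=q^6+\cdots$. By \cite[Theorems 1.64, 1.65]{Ono}, $x$ and $y$ are functions on $X_0(36)$ with poles only at $\infty$, and $G^2$ is a holomorphic form of weight $2$ with trivial character. The function $y^2+2y-x^3$ vanishes at $\infty$, so it is $0$. Put $H:=x^3+y/x$ and
$$
f:=G^2(x^6+2x^2y+x)=(GH)^2\Big(1+\frac{2y}{x^2H^2}\Big)\,.
$$
The first expression shows that $f\in\RT$ is holomorphic. In the second, $GH\in\RT$ and $u=y/(xH)^2=q^{13}+\cdots$. Lemma \ref{LemFirst}(ii) gives $\delta=26$.~~~$\bsq$

\medskip
The first denominator can be bounded even when (a) fails. Suppose $f\in\cP_{Q/p}$ and $f\notin\cP_Q$. The form $f(q)f(q^4)^{p-1}$ has factor $J^p$, which is a $Q$th power in $\cJ_{4N}$, and its $Q$th root first fails to be integral in the same degree as $f^{1/Q}$. By Theorem \ref{ThMain}, that degree is at most $p(pk+4r)\iota/2$.

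We do not know whether $4r$ in Theorem \ref{ThMain} can be replaced by an absolute constant.

\section{Roots of theta series}\label{SecTheta}

For an even lattice $\Lambda$ put $\Theta_\Lambda:=\sum_{v\in\Lambda}q^{v\cdot v/2}$. Odd lattices are covered by rescaling, which does not affect membership of $\cP_n$. For theta series the prime $2$ needs no correction term.

\begin{cor}\label{CorLat}
Let $\Lambda$ be an even lattice of dimension $d$ and level $N$. $($If $d=4$ and $N$ is odd, replace $N$ by $2N$.$)$ Then $\Theta_\Lambda\in\cP_n$ if and only if $n\mid d$, $\det\Lambda$ is a square when $n$ is even, and condition {\rm(b)} holds with $k=d/2$, where now $\varepsilon=0$ for $p=2$ also.
\end{cor}

\paragraph{Proof.}
For even $d$ the factor of $\Theta_\Lambda$ on $\Gamma_0(4N)$ is $\big(\frac{\det\Lambda}{\cdot}\big)J_\vartheta^d$, so the first two conditions amount to (a). Only the sufficiency at $p=2$ remains. Let $Q\mid n$ be a power of $2$ as in Lemma \ref{LemFirst}. Since $\Theta_\Lambda\equiv1$ mod $2$, part (ii) of that lemma applies with $h=1$. There is a form $\Phi\equiv1$ mod $2Q$ of level $N$ with the same factor as $\Theta_\Lambda$: take $\vartheta^d$ if $d\equiv2$ mod $4$ (the character then forces $4\mid N$), $\Theta_{D_4}$ if $d=4$, and $E_{d/2}$ otherwise. Now apply (S) to $(\Theta_\Lambda-\Phi)/Q\equiv u$ mod $2$.~~~$\bsq$

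\medskip
For the Niemeier lattices and $n=3$ the test stops at $q^3$. So the example in the Introduction attains the bound.

We turn to extremal lattices. Let $\ell=1,2,3,5,7,11,23$, and correspondingly $k_0=4,2,1,2,1,1,1$. Let $\psi$ be the theta series of an even $\ell$-modular lattice of dimension $2k_0$, and put
$$
k_1:=\frac{24}{\ell+1}\,,\qquad t:=\frac{(\eta(z)\eta(\ell z))^{k_1}}{\psi^{k_1/k_0}}=q+\cdots\,.
$$
For $k_0\mid k$, let $\cA_k$ consist of the forms of weight $k$ on $\Gamma_0(\ell)$, with character $\big(\frac{-\ell}{\cdot}\big)^k$ and coefficients in $\Zp$, which are fixed by the involution
$$
(F|W)(z):=(\sqrt\ell\,z/i)^{-k}F(-1/\ell z)\,.
$$
Quebbemann \cite{Queb} showed that the theta series of an even $\ell$-modular lattice of dimension $2k$ lies in $\cA_k$, and that $\cA_k$ has the basis $\psi^{k/k_0}t^i$, $0\le i\le k/k_1$. The {\em extremal form} $f_k\in\RT$ is the element of $\cA_k$ that agrees with $1$ up to degree $k/k_1$. The lattice is extremal if its theta series is $f_k$.

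\begin{theorem}\label{ThExt}
Let $d=2k>0$, and let $Q>1$ be a power of $p$. Then $f_k\in\cP_Q$ if and only if $Q\mid d$ and one of the following holds:
\begin{itemize}
\item[\rm(i)] $p\ne\ell$, $k$ is even, $p-1\mid k$ and $(-\ell)^{k/2}\equiv1$ mod $pQ$, the case $d=Q=4$ being excluded;
\item[\rm(ii)] $p=\ell$ and $\ell-1\mid d$, with $8\mid d$ if $\ell=5$;
\item[\rm(iii)] $\ell=3$, $Q=5$, and for some $s\ge1$ we have $5^s\le k<6\cdot5^{s-1}$ and $k\equiv5^s$ mod $8$.
\end{itemize}
\end{theorem}

We will deduce this from two lemmas. Both use the following consequences of the form of the basis.
\begin{itemize}
\item[(A)] An element of $\cA_k$ is divisible by $p^a$ if its coefficients up to degree $k/k_1$ are. In particular, as in \cite{HRS}, $f_k\equiv1$ mod $p^a$ as soon as some element of $\cA_k$ is.
\item[(B)] If $k_0\mid\kappa$ and $g^p$ is congruent mod $p$ to an element of $\cA_{p\kappa}$, then $g$ is congruent to an element of $\cA_\kappa$. Indeed, a polynomial which is a $p$th power in $\FF_p[[t]]$ is a $p$th power in $\FF_p[t]$.
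\end{itemize}

\begin{lem}\label{LemOne}
Let $Q\mid d$, where $Q=1$ is allowed if $p$ is odd. Then $f_k\equiv1$ mod $pQ$ if and only if {\rm(i)} or {\rm(ii)} holds.
\end{lem}

\paragraph{Proof.}
Suppose first that $p\ne\ell$. If $f_k\equiv1$ mod $pQ$, then (K) with $a\equiv1$ mod $\ell$ shows that $k$ is even and $p-1\mid k$. We may therefore assume these two conditions, and then $E_k\equiv1$ mod $pQ$ by the von Staudt--Clausen theorem.

Let $k\ge4$. We have $E_k|W=(-\ell)^{k/2}E_k(\ell z)$, and $W$ preserves $p$-integrality by the $q$-expansion principle (\cite[\S1.6]{Katz73}). So $f_k\equiv E_k$ implies $f_k\equiv E_k|W$, whence $(-\ell)^{k/2}\equiv1$ mod $pQ$. Conversely, assume this congruence. If $p$ is odd, $\frac12(E_k+E_k|W)\in\cA_k$ is congruent to $1$ mod $pQ$. If $p=2$, the form $Y:=(E_k|W-E_k)/2Q$ is $2$-integral and $Y|W=-Y$. Thus $Y^2\in\cA_{2k}$, and by (B) there is a $Y'\in\cA_k$ with $Y'\equiv Y$ mod $2$. Then
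$$
\tfrac12(E_k+E_k|W)+QY'=E_k+Q(Y+Y')
$$
lies in $\cA_k$ and is congruent to $1$ mod $2Q$.

For $k=2$ only $p=2,3$ occur. Sufficiency holds because $E_2(z)-\ell E_2(\ell z)$ is in $\cA_2$, and because $\psi^2\equiv1$ mod $4$ when $\ell\equiv3$ mod $4$. Necessity can be read off from the first terms of $f_2$, which for $\ell=3,5,7,11,23$ are $1+12q$, $1+6q$, $1+4q$, $1+12q^2$ and $1+12q^3$.

Now let $p=\ell$. Condition (ii) says that $k$ is a multiple of $w$, where $w=2,1,4,3,5,11$ for $\ell=2,3,5,7,11,23$. It is necessary by (K). For sufficiency we need a form in $\cA_w$ congruent to $1$ mod $\ell$ (mod $8$ if $\ell=2$), since its $(k/w)$th power will be congruent to $1$ mod $pQ$. For $\ell=2,3$ take $\psi$. Otherwise take $F+F|W$, where $F=E_4$ if $\ell=5$, and $F$ is the theta series of the root lattice $A_{\ell-1}$ if $\ell\ge7$. This lattice has a fixed-point-free automorphism of order $\ell$, so in both cases $F\equiv1$ mod $\ell$. Also $F|W$ is $25E_4(5z)$, or $\ell^{(\ell-3)/4}$ times the theta series of $\sqrt\ell A_{\ell-1}^*$, and so is divisible by $\ell$.~~~$\bsq$

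\begin{lem}\label{LemGap}
Let $Q>1$. Then $f_k\in\cP_Q$ and $f_k\not\equiv1$ mod $p$ if and only if $Q\mid d$ and {\rm(iii)} holds.
\end{lem}

\paragraph{Proof.}
Suppose $f_k\in\cP_Q$ and $f_k\not\equiv1$ mod $p$. Since $\psi\equiv1$ mod $2$, (A) shows that $p$ is odd. By Theorem \ref{ThMain}, $k=Q\kappa$ with $k_0\mid\kappa$. By (B), $f_k^{1/Q}$ is congruent mod $p$ to some $G\in\cA_\kappa$. Put $m:=\ord(G-1)$. This is finite, and extremality gives
\begin{equation}\label{EqGap}
m>Q\kappa/k_1\,.
\end{equation}

If $f_{(p-1)\kappa}\equiv1$ mod $p$, then $G^{p-1}-f_{(p-1)\kappa}$ has order $m$, contrary to (A). So by Lemma \ref{LemOne}, $\kappa$ is odd and $-\ell$ is a nonresidue mod $p$. In particular $\ell\equiv3$ mod $4$. Next, $G(z)-G(2z)$ has level $2\ell$ and order $m$, so (S) gives $m\le6\kappa/k_1$. By \eqref{EqGap}, $Q=p\le5$. This leaves
$$
(\ell,p)=(3,5),\ (7,3),\ (7,5),\ (23,5)\,.
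$$

If $\ell=7$ or $23$ then $\big(\frac{-\ell}{2}\big)=1$, and the three terms in the Hecke operator $T_2$ are proportional to
$$
G_1:=2^\kappa G(2z),\qquad G_2:=G(z/2),\qquad G_3:=G((z+1)/2)\,.
$$
These form one orbit under $\Gamma_0(\ell)$, acting with weight $\kappa$ and character $\big(\frac{-\ell}{\cdot}\big)$. The involution $W$ normalizes this action and exchanges $G_1$ and $G_2$, so it preserves the orbit. Hence $\prod_i(2^\kappa G-G_i)\in\cA_{3\kappa}$. No factor vanishes mod $p$, and the first has order $m$. So $m\le3\kappa/k_1$ by (A), contrary to \eqref{EqGap}.

It remains to decide when $f_{5\kappa}\in\cP_5$, for $\ell=3$ and $\kappa$ odd. (Here $f_{5\kappa}\not\equiv1$ mod $5$, by Lemma \ref{LemOne}.) This happens exactly when some $G\in\cA_\kappa$ is congruent to $1$ mod $5$ up to degree $5\kappa/6$: we have seen that this is necessary, and for such a $G$, (A) gives $G^5\equiv f_{5\kappa}$ mod $25$. By Lemma \ref{LemOne}, $f_8=\psi^8(1-48t)\equiv1$ mod $5$, so $\psi^{-\kappa}\equiv(1+2t)^{\kappa/8}$. The condition is therefore
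\begin{equation}\label{EqBin}
\binom{\kappa/8}{i}\equiv0\pmod5\qquad\mbox{for }\ \kappa/6<i\le5\kappa/6\,.
\end{equation}
Let $T$ be the power of $5$ with $5\kappa/6<T\le25\kappa/6$, and define $\lambda$ by $0\le\lambda<T$ and $8\lambda\equiv\kappa$ mod $T$. By Lucas's theorem we may replace $\kappa/8$ by $\lambda$ in \eqref{EqBin}. Then \eqref{EqBin} holds if $\lambda\le\kappa/6$. It fails at $i=\lambda$ if $\kappa/6<\lambda\le5\kappa/6$, and at $i=T/5$ if $\lambda>5\kappa/6$. Write $8\lambda=\kappa-bT$, where $b$ is necessarily odd. The inequalities $0\le\lambda\le\kappa/6$ force $b=1$, and they hold when $b=1$. So \eqref{EqBin} is equivalent to $T\le\kappa<6T/5$ and $\kappa\equiv T$ mod $8$. This is (iii), with $5^s=5T$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{ThExt}.}
The condition $Q\mid d$ is necessary by Theorem \ref{ThMain}. If $f_k\equiv1$ mod $p$, any $Q$th root in $\RT$ is congruent to $1$ mod $p$. So in that case $f_k\in\cP_Q$ if and only if $f_k\equiv1$ mod $pQ$. Now apply Lemmas \ref{LemOne} and \ref{LemGap}.~~~$\bsq$

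\paragraph{Examples.}
For $\ell=1$, $\nu(f_k)$ is the largest divisor of $d$ composed of primes $p$ with $p-1\mid k$. Thus the exponent in \cite[Theorem 8]{HRS} is exact for extremal even unimodular lattices. For $\ell=2$ and $3$, the exponents in \cite[Theorems 9, 10]{HRS} are exact at the primes $2$ and $3$, as expected there, but not at $5$ and $7$:
$$
\begin{array}{l|cc|cccccc}
\ell&2&2&3&3&3&3&3&3\\
d&32&80&10&12&24&50&80&84\\ \hline
\mbox{exponent in \cite{HRS}}&32&16&1&6&12&1&8&6\\
\nu(f_k)&32&80&5&6&12&5&40&42
\end{array}
$$
The family (iii) begins $d=10,50,250,1250,1330,1410,1490$, and its first member is the theta series of $A_2^5$. The theorem concerns the form $f_k$, and holds whether or not an extremal lattice exists.

\section{Roots of weight enumerators}\label{SecCodes}

In \cite[Theorem 11]{HRS} the translation group is used to show that the weight enumerator of the Reed--Muller code $RM(r,m)$ is in $\cP_{2^r}$. The same group handles a much larger class of codes.

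\begin{theorem}\label{ThCode}
Let $C$ be a binary linear code, with coordinates indexed by $\FF_2^m$, which is invariant under translations and contains $RM(r,m)$, where $0\le r<m$. Then its weight enumerator satisfies
$$
W_C(x)\equiv(1+x)^{2^m}\pmod{2^{r+1}}\,,
$$
and so is in $\cP_{2^r}$. If the minimal distance of $C$ exceeds $2^{m-r-1}$, then $\nu(W_C)=2^r$.
\end{theorem}

\paragraph{Proof.}
A word with at most $2^r$ distinct translates is a function on a quotient of $\FF_2^m$ of dimension at most $r$. It has degree at most $r$, and so lies in $C$. The words outside $C$ therefore fall into orbits whose sizes are multiples of $2^{r+1}$, which proves the congruence.

Since $W_C$ is monic of degree $2^m$, reduction mod $p$ shows that $W_C\in\cP_Q$ only if $Q\mid2^m$. An integral $2^{r+1}$th root would be congruent to $1+x^{2^{m-r-1}}$ mod $2$. But a root has no terms of positive degree less than the minimal distance.~~~$\bsq$

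\begin{cor}
Let $C$ be the extension by a parity check of the primitive narrow-sense binary BCH code of length $2^m-1$ and designed distance $2t-1$, and let $2^s$ be the least power of $2$ with $2^s\ge2t$. Then $\nu(W_C)=2^{m-s}$. In particular, Conjecture~{\rm2} of {\rm\cite{HRS}} is true.
\end{cor}

\paragraph{Proof.}
The code $C$ is affine-invariant, contains $RM(m-s,m)$, and has minimal distance at least $2t>2^{s-1}$ (\cite[Chaps.~8, 9, 13]{MS}). Apply Theorem \ref{ThCode} with $r=m-s$.~~~$\bsq$

\end{document}
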